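\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\proj}{proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Typical Invariant Code Sets and Optimal Zero-Dimensional Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Hurewicz, an $n$-dimensional compact metric space is an at most $(n+1)$-to-one image of a zero-dimensional one, and $n+1$ cannot be lowered. We prove that this bound can be attained equivariantly. If a countable group acts on an $n$-dimensional compact metric space, and every element other than the identity has a fixed point set of dimension at most zero, then the action has a zero-dimensional extension that is at most $(n+1)$-to-one. For a single homeomorphism, this replaces the bound $(n+1)^n$ of Kulesza and the bound $2^n$ of Ikegami, Kato and Ueda by the optimal one.

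The extension is a code set that is typical in the sense of Baire category. To keep code sets invariant under perturbation, we describe them as sets of ground states of a potential. We also show that the points with at least $j$ preimages form a set of dimension exactly $n+1-j$, and that every expansive homeomorphism of a compact metric space $X$ is an at most $(\dim X+1)$-to-one factor of a subshift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}
In 1926, Hurewicz \cite{Hur26} characterized dimension by multiplicity. A compact metric space $X$ has dimension at most $n$ if and only if it is the image of a zero-dimensional compact metric space under a continuous map that is at most $(n+1)$-to-one. The corresponding problem in dynamics asks for the least possible multiplicity when $X$ carries a homeomorphism and the map must be equivariant.

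Anderson \cite{And63} showed in 1963 that every homeomorphism of a compact metric space is a factor of a homeomorphism of the Cantor set, with no control of the fibers. For Axiom A diffeomorphisms, Bowen \cite{Bow70} proved in 1970 that the coding by a Markov partition has fibers of bounded cardinality. A general bound was obtained by Kulesza \cite{Kul95} in 1995: if $\dim X=n$ and the periodic points form a set of dimension at most zero, then there is a zero-dimensional extension that is at most $(n+1)^n$-to-one. He also showed that the hypothesis on periodic points cannot be dropped. His theorem was later used in the theory of symbolic extensions \cite{BFF02}. In 2013, Ikegami, Kato and Ueda \cite{IKU13} lowered the bound to $2^n$, and in 2020 Kato and Matsumoto \cite{KM20} extended this to a class of non-invertible maps. For $n\ge2$ these results leave a gap between $n+1$ and $2^n$. To our knowledge, it was not known whether the bound of Hurewicz can always be attained, even on surfaces.

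The number $2^n$ comes from general position, a device also used in \cite{Lin95,Sza15}. One codes orbits by partitions whose walls are met at most $n$ times by each orbit, and each meeting may double the number of codes. To reach $n+1$, walls must meet as the joints of a brick wall do, without crossing. This has to hold for all translates of all walls at once.

Our starting point is recent work on Kakeya-type sets. Following K\"orner \cite{Kor03} and Chang, Cs\"ornyei, H\'era and Keleti \cite{CCHK18}, Bell, Fleissner-Kates and Keleti \cite{BFK26} study \emph{code sets}, that is, compact subsets of $X\times Y$ that project onto $X$. They prove that, for perfect compact $X$ and $Y$, a Baire typical code set is totally disconnected and has at most $\dim X+1$ points in each vertical fiber \cite[Theorems 5.1 and 6.1]{BFK26}. Thus a typical code set realizes the theorem of Hurewicz. The reason is that a bound on the fibers at one fixed resolution is an open condition, so different resolutions can be treated one at a time.

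We apply this idea to invariant code sets. The density argument of \cite{BFK26} cuts and reassembles a code set, which destroys invariance. Instead, we obtain code sets as sets of ground states of potentials, and perturb the potential. Invariance and full projection are then automatic, and a weak interaction between two distant times removes a crossing of the corresponding walls. Banach spaces of interactions and their ground states are standard in statistical mechanics; see for example \cite{Rue04}. A related count appears in the work of Bernard and Contreras \cite{BC08}, where generic $n$-parameter families of Lagrangians have at most $n+1$ ergodic minimizing measures.

The method works for every countable group, and it closes the gap.

\begin{theorem}\label{t:main}
Let a countable group $G$ act by homeomorphisms on a compact metric space $X$ with $\dim X=n<\infty$. Suppose that the fixed point set of each $g\in G\setminus\{e\}$ has dimension at most zero. Then there are a zero-dimensional compact metric space $A$, an action of $G$ on $A$ by homeomorphisms, and a continuous equivariant surjection $\pi\colon A\to X$ such that
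\[
\max_{x\in X}\#\pi^{-1}(x)=n+1.
\]
No zero-dimensional extension has a smaller maximum.
\end{theorem}

For $G=\ZZ$ the hypothesis is exactly Kulesza's. We do not treat non-invertible maps or non-compact spaces.

\subsection{Definitions and Notation}
We write $[k]=\{1,\dots,k\}$, $\dim$ for covering dimension, $\dim_H$ for Hausdorff dimension, and $\cH^s_\infty$ for Hausdorff content. A property holds for a \emph{typical} point of a complete metric space if it holds on a dense $G_\delta$ set.

Throughout, a countable group $G$ acts by homeomorphisms on a nonempty compact metric space $X$. A point is \emph{free} if its stabilizer is trivial. We make two standing assumptions.
\begin{enumerate}[(H1)]
\item $\dim\Fix(g)\le0$ for every $g\ne e$, where $\Fix(g)=\{x:gx=x\}$.
\item $X$ is the union of a given countable family $\cZ$ of nonempty closed finite-dimensional sets.
\end{enumerate}
For Theorem~\ref{t:main} one takes $\cZ=\{X\}$.

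\begin{definition}
Let $Y=\{0,1\}^{G\times\NN}$, with the action $(gy)(h,i)=y(hg,i)$. We call $h$ the \emph{site} and $i$ the \emph{layer} of the coordinate $(h,i)$. An \emph{invariant code set} is a closed set $A\subseteq X\times Y$ that is invariant under the diagonal action and satisfies $\proj_1A=X$. We write $A_x=\{y:(x,y)\in A\}$.
\end{definition}

Fix finite symmetric sets $e\in\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ with union $G$, and let $W_k=\Gamma_k\times[k]$. The restriction $(gy)|_{W_k}$ is determined by the values of $y$ on $\Gamma_kg\times[k]$.

\begin{definition}
A \emph{potential} is a sequence $\Phi=(\varphi_k)_{k\ge1}$ of continuous functions $\varphi_k\colon X\times Y\to\RR$ such that $\varphi_k(x,y)$ depends only on $x$ and $y|_{W_k}$, and
\[
\|\Phi\|=\sum_{k}\#\Gamma_k\cdot\|\varphi_k\|_\infty<\infty.
\]
Potentials form a Banach space $\cB$. For $k\ge0$, let $\cB_k$ be the closed subspace on which $\varphi_i=0$ for all $i>k$.

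If $y,y'\in Y$ differ in finitely many coordinates, their \emph{energy difference} over $x\in X$ is
\[
\Delta_\Phi(x;y,y')=\sum_{k}\sum_{g\in G}\bigl(\varphi_k(gx,gy')-\varphi_k(gx,gy)\bigr).
\]
We call $y$ a \emph{ground state over $x$} if $\Delta_\Phi(x;y,y')\ge0$ for all such $y'$. The set of pairs $(x,y)$ with $y$ a ground state over $x$ is denoted by $A(\Phi)$.
\end{definition}

If $y$ and $y'$ differ only at sites in a finite set $S$, then the term with index $(k,g)$ vanishes unless $g\in\Gamma_kS$. So the series converges absolutely, and
\begin{equation}\label{e:bound}
|\Delta_\Phi(x;y,y')|\le 2\,\#S\cdot\|\Phi\|.
\end{equation}

\begin{definition}
The \emph{disagreement set} $D_k(\Phi,x)$ consists of those $g\in G$ for which two ground states over $x$ differ somewhere on $\{g\}\times[k]$. We let $M_{k,j}(\Phi)$ be the set of those $x$ over which the ground states have at least $j$ different restrictions to $W_k$. We also put
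\[
M_j(\Phi)=\{x:\#A(\Phi)_x\ge j\}=\bigcup_k M_{k,j}(\Phi).
\]
The sets in this union increase with $k$.
\end{definition}

\begin{definition}
A potential $\Phi$ is \emph{$k$-tame} if $\Phi\in\cB_k$ and $D_k(\Phi,x)$ is finite for every $x$ and empty for every non-free $x$. Let $\cP$ be the closure in $\cB$ of the set of potentials that are $k$-tame for some $k\ge0$. We say that a \emph{typical invariant code set} has a property if $A(\Phi)$ has it for a typical $\Phi\in\cP$.
\end{definition}

The zero potential is $0$-tame, so $\cP$ is a nonempty complete metric space. It does not depend on $\cZ$. We may therefore add countably many sets to $\cZ$ whenever this is convenient.

\subsection{Further results}
Theorem~\ref{t:main} follows from the first two items below and the theorem of Hurewicz.

\begin{theorem}
A typical invariant code set $A=A(\Phi)$ has the following properties.
\begin{enumerate}
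\item (Theorem~\ref{t:zero}) $A$ is zero-dimensional.
\item (Theorem~\ref{t:fibers}) $\#A_x\le\dim Z+1$ whenever $x\in Z\in\cZ$.
\item (Corollary~\ref{c:single}) $\#A_x=1$ for every non-free $x$, and for a dense $G_\delta$ set of points $x$.
\item (Theorem~\ref{t:strata}) If $\dim X=n<\infty$ and $j\in[n+1]$, then $\dim M_j(\Phi)=n+1-j$ and $\dim_HM_j(\Phi)\le\dim_HX+1-j$.
\item (Proposition~\ref{p:measure}) If $G$ is infinite, then $\#A_x=1$ almost everywhere with respect to every invariant probability measure on $X$.
\end{enumerate}
\end{theorem}

\begin{theorem}
(Corollary~\ref{c:expansive}) Every expansive homeomorphism of a compact metric space $X$ is an at most $(\dim X+1)$-to-one factor of a subshift, and this bound cannot be lowered.
\end{theorem}

\subsection{AI declaration}
The results, proofs and text of this paper were produced by an AI system and have not been refereed. The account of earlier work is to the best of its knowledge.

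\section{Preliminaries}
The first two lemmas supply the open sets for our category arguments. The last two are the tools for proving density.

\begin{lemma}\label{l:code}
For every $\Phi\in\cB$, the set $A(\Phi)$ is an invariant code set. Moreover, $\{(\Phi,x,y):(x,y)\in A(\Phi)\}$ is closed in $\cB\times X\times Y$.
\end{lemma}

\begin{proof}
For finite $F\subseteq G\times\NN$, let $y^F$ be obtained from $y$ by changing the coordinates in $F$. The series for $\Delta_\Phi(x;y,y^F)$ converges uniformly in $(x,y)$ and is linear in $\Phi$. By \eqref{e:bound}, its sum is jointly continuous in $(\Phi,x,y)$. This proves closedness. Reindexing the sum gives $\Delta_\Phi(hx;hy,hy')=\Delta_\Phi(x;y,y')$, which proves invariance.

Fix $x\in X$ and $z\in Y$. Among the finitely many $y$ that agree with $z$ outside $W_k$, let $y_k$ minimize $\Delta_\Phi(x;z,y)$. For $F\subseteq W_k$ we have
\[
\Delta_\Phi(x;y_k,y_k^F)=\Delta_\Phi(x;z,y_k^F)-\Delta_\Phi(x;z,y_k)\ge0.
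\]
Hence every limit point of $(y_k)$ is a ground state over $x$.
\end{proof}

\begin{lemma}\label{l:usc}
For all $k,j$ and $g$, the sets $\{(\Phi,x):g\in D_k(\Phi,x)\}$ and $\{(\Phi,x):x\in M_{k,j}(\Phi)\}$ are closed. In particular, $M_{k,j}(\Phi)$ is compact, and $\{\Phi:M_{k,j}(\Phi)\subseteq U\}$ is open for every open $U\subseteq X$. Furthermore,
\begin{equation}\label{e:translate}
D_k(\Phi,hx)=D_k(\Phi,x)h^{-1}\qquad(h\in G).
\end{equation}
\end{lemma}

\begin{proof}
Membership in either set is witnessed by finitely many ground states that differ on a fixed finite set of coordinates. Along a convergent sequence of pairs $(\Phi,x)$, we may pass to a subsequence on which the witnesses converge. Their limits still differ on that finite set, and they are ground states by Lemma~\ref{l:code}. The second assertion follows from the compactness of $X$, and \eqref{e:translate} follows from invariance.
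\end{proof}

\begin{lemma}\label{l:zeros}
Let $K$ be a compact metric space, $\mathcal E$ a Banach space, and $L\colon\mathcal E\to C(K,\RR^r)$ a bounded linear surjection. Then a typical $u\in\mathcal E$ has the following properties.
\begin{enumerate}[(i)]
\item If $\dim K<r$, then $Lu$ has no zero.
\item The zero set of $Lu$ is $\cH^s$-null for every $s>\max(0,\dim_HK-r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the open mapping theorem, the preimage under $L$ of a dense open set is dense and open. So we may assume that $L$ is the identity.

The maps without zeros form an open set. If $\dim K<r$, this set is dense by the theorem on unstable values \cite[Theorem VI.1]{HW41}. This gives (i).

For (ii), fix a rational $s$ in the stated range and $p\in\NN$. The set of $u$ with $\cH^s_\infty(u^{-1}(0))<1/p$ is open. Lipschitz maps are dense in $C(K,\RR^r)$, and for a Lipschitz map $u$ Eilenberg's inequality \cite[2.10.25]{Fed69} gives
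\[
\int^*_{\RR^r}\cH^s(u^{-1}(t))\,dt\le C_u\,\cH^{s+r}(K)=0.
\]
Replacing $u$ by $u-t$ for a suitable small $t$ shows that our open set is dense. Now intersect over $s$ and $p$.
\end{proof}

\begin{definition}
Let $H\subseteq G$ be finite. A compact set $K\subseteq X$ is \emph{$H$-separated} if the sets $gK$, $g\in H$, are pairwise disjoint.
\end{definition}

\begin{lemma}\label{l:separated}
Let $H\subseteq G$ be finite and $Z\subseteq X$ closed. The set of $x\in Z$ for which $g\mapsto gx$ is injective on $H$ is a countable union of $H$-separated sets. If $K$ is $H$-separated, $h\in H$ and $v\in C(K)$, then there is $u\in C(X)$ such that for all $x\in K$,
\[
u(hx)=v(x)\quad\text{and}\quad u(gx)=0\ \text{ for } g\in H\setminus\{h\}.
\]
\end{lemma}

\begin{proof}
Each point of the set in question has an $H$-separated neighborhood in $Z$, and countably many such neighborhoods suffice. The second assertion follows from the Tietze extension theorem.
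\end{proof}

\section{Tame Potentials Can Be Perturbed to Have Few Ties}
In this section $k\ge1$ is fixed. We show that a $k$-tame potential can be perturbed within $\cB_k$ so that the desired fiber bound holds on the window $W_k$, while tameness is preserved.

\begin{definition}
Two sites $g,g'$ are \emph{adjacent} if $g'\in\Gamma_k^2g$. A \emph{cluster} of $(\Psi,x)$ is a connected component of $D_k(\Psi,x)$ in the resulting graph.
\end{definition}

This graph is locally finite and invariant under right translation. Any two elements of a set $\Gamma_kg$ are adjacent. We first observe that ground states can be exchanged on finite clusters at no cost.

\begin{lemma}\label{l:splice}
Let $\Psi\in\cB_k$, let $y,y'$ be ground states over $x$, and let $C$ be a finite set that is a union of clusters of $(\Psi,x)$. Let $z$ agree with $y'$ on $C\times[k]$ and with $y$ elsewhere. Then $\Delta_\Psi(x;y,z)=0$.
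\end{lemma}

\begin{proof}
Let $z'$ agree with $y$ on $C\times[k]$ and with $y'$ elsewhere. If $\Gamma_kg$ meets $C$, then it contains no point of $D_k(\Psi,x)\setminus C$, so $z=y'$ and $z'=y$ on $\Gamma_kg\times[k]$. If $\Gamma_kg$ misses $C$, then $z=y$ and $z'=y'$ on $\Gamma_kg\times[k]$. Comparing the sums term by term, we get
\[
\Delta_\Psi(x;y,z)=-\Delta_\Psi(x;y',z').
\]
Both energy differences are nonnegative, since $y$ and $y'$ are ground states. Hence both vanish.
\end{proof}

Tameness need not survive a small perturbation, but the following weaker property does.

\begin{lemma}\label{l:stable}
Every $k$-tame $\Phi$ has a neighborhood $\mathcal U$ with the following property. For all $\Psi\in\mathcal U$ and $x\in X$, every cluster $C$ of $(\Psi,x)$ is finite, and $g\mapsto gx$ is injective on $C$.
\end{lemma}

\begin{proof}
We claim that there is $N$ such that all clusters have at most $N$ elements when $\Psi$ is close enough to $\Phi$. Otherwise there are $\Psi_i\to\Phi$ and clusters $C_i$ of $(\Psi_i,x_i)$ with $\#C_i\ge i$. By \eqref{e:translate} we may assume that $e\in C_i$, and by compactness that $x_i\to x$. For each $m$ there are only finitely many connected sets of $m$ sites containing $e$. One of them lies in infinitely many $C_i$, and hence in $D_k(\Phi,x)$ by Lemma~\ref{l:usc}. Since $m$ is arbitrary, $D_k(\Phi,x)$ is infinite, contrary to tameness.

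Let $Q$ be the union of the sets $\Fix(h)$ with $h\in\Gamma_k^{2N}\setminus\{e\}$. This set is compact and consists of non-free points, so $e\notin D_k(\Phi,q)$ for all $q\in Q$. By Lemma~\ref{l:usc}, the same holds for all $\Psi$ close enough to $\Phi$. For such $\Psi$, suppose that $g\ne g'$ lie in one cluster of $(\Psi,x)$ and that $gx=g'x$. Then $gx$ is fixed by $g'g^{-1}\in\Gamma_k^{2N}\setminus\{e\}$, so $gx\in Q$. But $e\in D_k(\Psi,gx)$ by \eqref{e:translate}, a contradiction.
\end{proof}

\begin{definition}
Let $\Psi\in\cB_k$ and $r\ge1$. An \emph{$r$-tie} at $x$ is a tuple $y^0,\dots,y^r\in Y$ such that
\begin{enumerate}[(T1)]
\item the $y^i$ all agree outside $S\times[k]$ for some finite $S\subseteq G$;
\item for each $i\in[r]$ there is $g_i\in G$ such that $(g_iy^i)|_{W_k}\ne(g_iy^j)|_{W_k}$ for all $j\in\{0,\dots,r\}\setminus\{i\}$;
\item $\Delta_\Psi(x;y^0,y^i)=0$ for all $i\in[r]$.
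\end{enumerate}
Let $T_r(\Psi)$ be the set of free points at which there is an $r$-tie.
\end{definition}

Condition (T2) guarantees that the $r$ equations in (T3) can be perturbed independently.

\begin{lemma}\label{l:ties}
A typical $\Psi\in\cB_k$ has the following properties.
\begin{enumerate}[(a)]
\item $T_r(\Psi)\cap Z=\varnothing$ whenever $Z\in\cZ$ and $r>\dim Z$.
\item $\cH^s(T_r(\Psi))=0$ whenever $s>\max(0,\dim_HX-r)$.
\item Let $x$ be non-free, let $C\subseteq G$ be a finite set on which $g\mapsto gx$ is injective, and let $y\neq y'$ agree outside $C\times[k]$. Then $\Delta_\Psi(x;y,y')\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a tuple satisfying (T1), both condition (T2) and the functions $\Delta_\Psi(\cdot\,;y^0,y^i)$ depend only on $S$ and on the restrictions of the $y^i$ to $\Gamma_k^2S\times[k]$. There are countably many such data. It therefore suffices to prove (a) and (b) for one fixed tuple satisfying (T1) and (T2).

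Put $H=\Gamma_kS$, and note that $g_i\in H$ for every $i$. For an $H$-separated set $K$, define
\[
L\colon\cB_k\to C(K,\RR^r),\qquad L\Psi(x)=\bigl(\Delta_\Psi(x;y^0,y^j)\bigr)_{j\in[r]}.
\]
This map is linear, and it is bounded by \eqref{e:bound}. We claim that it is onto. Fix $i\in[r]$ and $v\in C(K)$. Take $u$ from Lemma~\ref{l:separated} with $h=g_i$, and let $\chi$ be the indicator function of $\{y:y|_{W_k}=(g_iy^i)|_{W_k}\}$. Let $\Psi$ have $k$th term $u(x)\chi(y)$ and all other terms zero. For $x\in K$,
\[
\Delta_\Psi(x;y^0,y^j)=\sum_{g\in H}u(gx)\bigl(\chi(gy^j)-\chi(gy^0)\bigr)=v(x)\bigl(\chi(g_iy^j)-\chi(g_iy^0)\bigr).
\]
By (T2), this equals $v(x)$ if $j=i$ and $0$ otherwise. The claim follows.

By Lemma~\ref{l:separated}, the free points of any closed set $Z$ are covered by countably many $H$-separated subsets of $Z$. Applying Lemma~\ref{l:zeros}(i) for $Z\in\cZ$ gives (a), and applying Lemma~\ref{l:zeros}(ii) for $Z=X$ gives (b).

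For (c), the same countability argument lets us fix $C,y,y'$, an element $h\ne e$, and a $C$-separated set $K\subseteq\Fix(h)$. Choose $(g_0,i)\in C\times[k]$ at which $y$ and $y'$ differ. Given $v\in C(K)$, choose $u\in C(X)$ with $u\circ g_0=v$ on $K$ and $u=0$ on $gK$ for $g\in C\setminus\{g_0\}$. Let $\Psi$ have $k$th term $(x,z)\mapsto u(x)z(e,i)$ and all other terms zero. For $x\in K$,
\[
\Delta_\Psi(x;y,y')=\sum_{g\in C}u(gx)\bigl(y'(g,i)-y(g,i)\bigr)=\pm v(x),
\]
with a sign independent of $x$. Thus $\Psi\mapsto\Delta_\Psi(\cdot\,;y,y')|_K$ maps $\cB_k$ onto $C(K)$. Since $\dim K\le0$ by (H1), Lemma~\ref{l:zeros}(i) applies with $r=1$.
\end{proof}

\begin{definition}
A potential $\Psi$ is \emph{$k$-regular} if it is $k$-tame and, for every $j\ge2$,
\begin{enumerate}[(R1)]
\item $M_{k,j}(\Psi)\cap Z=\varnothing$ whenever $Z\in\cZ$ and $j\ge\dim Z+2$;
\item $\cH^s(M_{k,j}(\Psi))=0$ whenever $s>\max(0,\dim_HX+1-j)$.
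\end{enumerate}
\end{definition}

We now combine the three lemmas. Ties are used twice: first to bound the number of clusters, and then to bound the number of patterns on $W_k$.

\begin{proposition}\label{p:regular}
Every neighborhood of a $k$-tame potential contains a $k$-regular potential.
\end{proposition}

\begin{proof}
We may assume that the neighborhood is as in Lemma~\ref{l:stable}. Choose in it some $\Psi\in\cB_k$ with the properties in Lemma~\ref{l:ties}.

Let $x$ be non-free, and suppose that $(\Psi,x)$ has a cluster $C$. Choose ground states $y,y'$ that differ on $C\times[k]$. Lemma~\ref{l:splice} gives $z\ne y$, agreeing with $y$ outside $C\times[k]$, such that $\Delta_\Psi(x;y,z)=0$. Since $g\mapsto gx$ is injective on $C$, this contradicts Lemma~\ref{l:ties}(c). Hence $D_k(\Psi,x)=\varnothing$.

Let $x$ be free, choose $Z\in\cZ$ containing $x$, and put $r=\dim Z+1$. Suppose that $(\Psi,x)$ has $r$ distinct clusters $C_1,\dots,C_r$. Fix a ground state $y^0$ and sites $g_i\in C_i$. For each $i$, some ground state differs from $y^0$ on $\{g_i\}\times[k]$. Let $y^i$ agree with that ground state on $C_i\times[k]$ and with $y^0$ elsewhere. Then (T1) holds, and (T3) holds by Lemma~\ref{l:splice}. Condition (T2) holds because $y^i$ is the only member of the tuple that differs from $y^0$ at the site $g_i$. So $x\in T_r(\Psi)$, contradicting Lemma~\ref{l:ties}(a). Thus there are fewer than $r$ clusters. Each of them is finite, so $\Psi$ is $k$-tame.

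Finally, let $j\ge2$ and $x\in M_{k,j}(\Psi)$. Then $D=D_k(\Psi,x)$ is nonempty and finite, and $x$ is free. Choose ground states $z^0,\dots,z^{j-1}$ with distinct restrictions to $W_k$. Let $y^i$ agree with $z^i$ on $D\times[k]$ and with $z^0$ elsewhere. By the definition of $D$, we have $y^i=z^i$ on all of $G\times[k]$. Hence (T2) holds with every $g_i=e$. Condition (T1) holds with $S=D$, and (T3) holds by Lemma~\ref{l:splice}. We have shown that
\[
M_{k,j}(\Psi)\subseteq T_{j-1}(\Psi).
\]
Now (R1) and (R2) follow from parts (a) and (b) of Lemma~\ref{l:ties}.
\end{proof}

\section{Typical Invariant Code Sets are Zero-Dimensional}
A potential in $\cB_{k-1}$ places no restriction on the $k$th layer. We use this layer to separate two closed subsets of $X$.

\begin{proposition}\label{p:layer}
Let $k\ge1$, let $\Phi$ be $(k-1)$-tame, and let $E_0,E_1\subseteq X$ be disjoint closed sets, possibly empty. Every neighborhood of $\Phi$ contains a $k$-tame $\Psi$ such that
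\begin{equation}\label{e:separate}
y(e,k)=a\quad\text{whenever } a\in\{0,1\},\ x\in E_a\text{ and }(x,y)\in A(\Psi).
\end{equation}
\end{proposition}

\begin{proof}
We first record two properties of a typical $f\in C(X)$. For $h\ne e$, the restriction map $C(X)\to C(\Fix(h))$ is onto. So by (H1) and Lemma~\ref{l:zeros}(i), $f$ vanishes at no non-free point. Next let $Z\in\cZ$ and $r=\dim Z+1$, let $g_1,\dots,g_r$ be distinct, and let $K\subseteq Z$ be $\{g_1,\dots,g_r\}$-separated. The map $f\mapsto(f\circ g_i|_K)_{i\in[r]}$ is onto $C(K,\RR^r)$. By Lemmas~\ref{l:zeros}(i) and~\ref{l:separated}, it follows that for each free $x\in Z$ we have $f(gx)=0$ for at most $\dim Z$ elements $g$.

The functions that are positive on $E_0$ and negative on $E_1$ form a nonempty open set, so we may choose such an $f$ with both typical properties. For small $\varepsilon>0$, let $\Psi$ be obtained from $\Phi$ by setting $\varphi_k(x,y)=\varepsilon f(x)y(e,k)$. Then
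\[
\Delta_\Psi(x;y,y')=\Delta_\Phi(x;y,y')+\varepsilon\sum_{g\in G}f(gx)\bigl(y'(g,k)-y(g,k)\bigr),
\]
and the first term involves only the layers below $k$. Hence every ground state $y$ for $\Psi$ is a ground state for $\Phi$. Moreover, $y(g,k)=0$ if $f(gx)>0$, and $y(g,k)=1$ if $f(gx)<0$. This gives \eqref{e:separate}, together with
\[
D_k(\Psi,x)\subseteq D_{k-1}(\Phi,x)\cup\{g:f(gx)=0\}.
\]
The right-hand side is always finite. It is empty if $x$ is non-free, since then every $gx$ is non-free. So $\Psi$ is $k$-tame.
\end{proof}

\begin{corollary}\label{c:dense}
For every $k_0$, the potentials that are $k$-regular for some $k\ge k_0$ are dense in $\cP$.
\end{corollary}

\begin{proof}
Start from any tame potential, apply Proposition~\ref{p:layer} finitely many times, and then apply Proposition~\ref{p:regular}.
\end{proof}

\begin{theorem}\label{t:zero}
For a typical $\Phi\in\cP$, the map $\proj_2\colon A(\Phi)\to Y$ is injective. In particular, $A(\Phi)$ is zero-dimensional.
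\end{theorem}

\begin{proof}
Choose countably many pairs $(E_0,E_1)$ of disjoint closed sets such that any two distinct points $x,x'$ satisfy $x\in E_0$ and $x'\in E_1$ for one of the pairs. For each pair, consider the set of $\Psi\in\cP$ that satisfy \eqref{e:separate} for some $k$. It is open by Lemma~\ref{l:code} and the compactness of $X\times Y$, and it is dense by Proposition~\ref{p:layer}. If $\Phi$ lies in all of these sets, then no $y$ is a ground state over two different points. The compact set $A(\Phi)$ is then homeomorphic to a subset of the Cantor set $Y$.
\end{proof}

\section{Typical Fibers Satisfy the Hurewicz Bound}
As in \cite[Theorem 6.1]{BFK26}, it is enough to bound the fibers at one resolution at a time.

\begin{theorem}\label{t:fibers}
For a typical $\Phi\in\cP$, we have $\#A(\Phi)_x\le\dim Z+1$ whenever $x\in Z\in\cZ$.
\end{theorem}

\begin{proof}
Fix $Z\in\cZ$ and $k_0\in\NN$, and put $j=\dim Z+2$. The set
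\[
\{\Phi\in\cP:M_{k_0,j}(\Phi)\subseteq X\setminus Z\}
\]
is open by Lemma~\ref{l:usc}. By (R1), it contains every potential that is $k$-regular for some $k\ge k_0$, so it is dense by Corollary~\ref{c:dense}. Intersecting over $k_0$ and $Z$ completes the proof.
\end{proof}

For the matching lower bound we recall the dimension-raising theorem.

\begin{proposition}\label{p:hurewicz}
(Hurewicz \cite{Hur26}; see also \cite{Eng95}) Let $\pi\colon A\to B$ be a closed continuous surjection between separable metric spaces. If $\dim A\le0$ and every fiber has at most $m$ points, then $\dim B\le m-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\cZ=\{X\}$. By the Baire category theorem, some $\Phi\in\cP$ satisfies the conclusions of Theorems~\ref{t:zero} and~\ref{t:fibers}. Let $A=A(\Phi)$, with the diagonal action, and let $\pi=\proj_1$. By Lemma~\ref{l:code}, $\pi$ is a continuous equivariant surjection. The space $A$ is zero-dimensional, and all fibers have at most $n+1$ points. By Proposition~\ref{p:hurewicz}, every zero-dimensional extension has a fiber with at least $n+1$ points.
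\end{proof}

\begin{corollary}\label{c:single}
For a typical $\Phi\in\cP$, the set of $x$ with $\#A(\Phi)_x=1$ is a dense $G_\delta$ set that contains all non-free points.
\end{corollary}

\begin{proof}
Its complement $M_2(\Phi)$ is $\sigma$-compact by Lemma~\ref{l:usc}. Add to $\cZ$ the nonempty sets $\Fix(g)$ with $g\ne e$ and the singletons of a countable dense set, and apply Theorem~\ref{t:fibers}.
\end{proof}

The next example shows that (H1) cannot simply be omitted. This was first shown by Kulesza \cite{Kul95}.

\begin{remark}
Let $T(s,\theta)=(s,\theta+s)$ on $[0,1]\times\RR/\ZZ$. Suppose that $\pi\colon(A,S)\to([0,1]\times\RR/\ZZ,T)$ is a zero-dimensional extension whose fibers have at most $N$ points. Then $R=S^{N!}$ is the identity over the circle $s=0$. Cover $A$ by finitely many clopen sets $U$ whose images have diameter less than $1/4$. The compact sets $U\triangle R^{-1}U$ contain no point over $s=0$, and hence no point over $s\le s_0$, for some $s_0>0$. So the forward $R$-orbit of a point over an irrational $s<s_0$ stays in a single $U$. This is impossible, because its image is dense in a circle.
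\end{remark}

\section{The Sizes of the Sets of Multiple Points}
We next measure how often each multiplicity occurs. The following is an equivariant counterpart of the results of \cite[Section 7]{BFK26}. The action is not assumed to be Lipschitz.

\begin{theorem}\label{t:strata}
Let $\dim X=n<\infty$. For a typical $\Phi\in\cP$ and every $j\in[n+1]$,
\[
\dim M_j(\Phi)=n+1-j\qquad\text{and}\qquad\dim_HM_j(\Phi)\le\dim_HX+1-j.
\]
\end{theorem}

\begin{proof}
The case $j=1$ is trivial, so let $j\ge2$. We use the countable sum theorem and the addition inequality $\dim(P\cup Q)\le\dim P+\dim Q+1$; see \cite{Eng95}.

Define $F_\sigma$ sets $X=X_n\supseteq\dots\supseteq X_0$ with $\dim X_i\le i$ as follows. Given $X_i$, choose a countable base of $X_i$ whose members have relative boundaries of dimension at most $i-1$, and let $X_{i-1}$ be the union of these boundaries. Then $\dim X_{i-1}\le i-1$ and $\dim(X_i\setminus X_{i-1})\le0$. Consequently $\dim(X\setminus X_i)\le n-i-1$. Write each $X_i$ as a countable union of closed sets, and add the nonempty ones to $\cZ$. By Theorem~\ref{t:fibers}, typically $M_j(\Phi)\subseteq X\setminus X_{j-2}$, so $\dim M_j(\Phi)\le n+1-j$.

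For the reverse inequality we follow \cite[Corollary 6.3]{BFK26}. By Theorem~\ref{t:zero} and Proposition~\ref{p:hurewicz}, applied to the part of $A(\Phi)$ over $X\setminus M_j(\Phi)$, we have $\dim(X\setminus M_j(\Phi))\le j-2$. The addition inequality now gives $\dim M_j(\Phi)\ge n+1-j$.

Finally, recall Szpilrajn's inequality $\dim\le\dim_H$ \cite[Chapter VII]{HW41}. It shows that $\dim_HX+1-j\ge0$. Fix a rational $s>\dim_HX+1-j$ and $k_0,p\in\NN$. The set of $\Phi\in\cP$ with $\cH^s_\infty(M_{k_0,j}(\Phi))<1/p$ is open by Lemma~\ref{l:usc}. It is dense by (R2) and Corollary~\ref{c:dense}. Intersecting over $s$, $k_0$ and $p$ gives the bound on Hausdorff dimension.
\end{proof}

\begin{corollary}
Suppose that $\dim_HX=\dim X=n<\infty$, as is the case for a compact Riemannian manifold. For a typical $\Phi\in\cP$ and every $j\in[n+1]$, the set of $x$ with exactly $j$ ground states has Hausdorff dimension $n+1-j$.
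\end{corollary}

\begin{proof}
By Theorem~\ref{t:strata} and Szpilrajn's inequality, $\dim_HM_j(\Phi)=n+1-j$. The set $M_{j+1}(\Phi)$ has smaller Hausdorff dimension if $j\le n$, and it is empty if $j=n+1$.
\end{proof}

The multiple points are also invisible to invariant measures.

\begin{proposition}\label{p:measure}
Let $G$ be infinite. For a typical $\Phi\in\cP$, we have $\mu(M_2(\Phi))=0$ for every invariant Borel probability measure $\mu$ on $X$.
\end{proposition}

\begin{proof}
Fix $k_0,p\in\NN$, and let $\mathcal V$ be the set of $\Phi\in\cP$ such that $\mu(M_{k_0,2}(\Phi))<1/p$ for all invariant $\mu$. It suffices to show that $\mathcal V$ is open and dense.

Suppose that $\Phi_i\to\Phi$ and $\mu_i(M_{k_0,2}(\Phi_i))\ge1/p$ for invariant $\mu_i$. We may assume that $\mu_i$ converges weakly to an invariant $\mu$. By Lemma~\ref{l:usc}, every closed neighborhood of $M_{k_0,2}(\Phi)$ contains $M_{k_0,2}(\Phi_i)$ for large $i$, and so has $\mu$-measure at least $1/p$. Thus $\Phi\notin\mathcal V$, and $\mathcal V$ is open.

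Now let $\Phi$ be $k$-tame with $k\ge k_0$, and consider the Borel sets
\[
N_m=\{x:e\in D_k(\Phi,x),\ \#D_k(\Phi,x)\le m\}.
\]
By \eqref{e:translate}, $\sum_{g\in G}1_{N_m}(gx)\le m$ for every $x$. Since $G$ is infinite, integrating gives $\mu(N_m)=0$ for every invariant $\mu$. The translates of the sets $N_m$ cover $M_{k_0,2}(\Phi)$, so $\Phi\in\mathcal V$. Density follows from Corollary~\ref{c:dense}.
\end{proof}

\section{Expansive Actions Have Optimal Symbolic Extensions}
The action is \emph{expansive} if there is $c>0$ such that any $x\ne x'$ satisfy $d(gx,gx')>c$ for some $g\in G$. A \emph{subshift} is a closed invariant subset of $\Lambda^G$ for a finite alphabet $\Lambda$. For expansive actions, finitely many layers are enough.

\begin{theorem}\label{t:subshift}
Under the hypotheses of Theorem~\ref{t:main}, an expansive action is an at most $(n+1)$-to-one factor of a subshift.
\end{theorem}

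\begin{proof}
Let $A=A(\Phi)$ be as in the proof of Theorem~\ref{t:main}. Since $\proj_2$ is injective on the compact set $A$, there is $k$ such that $d(x,x')\le c$ whenever $(x,y),(x',y')\in A$ and $y|_{W_k}=y'|_{W_k}$. Define
\[
\rho\colon A\to(\{0,1\}^k)^G,\qquad\rho(x,y)=y|_{G\times[k]}.
\]
Then $\Sigma=\rho(A)$ is a subshift. If $\rho(x,y)=\rho(x',y')$, then invariance gives $d(gx,gx')\le c$ for all $g$, so $x=x'$. Hence $\proj_1=\pi'\circ\rho$ for an equivariant surjection $\pi'\colon\Sigma\to X$. This map is continuous because $\rho\colon A\to\Sigma$ is a quotient map. Its fibers are images of fibers of $\proj_1$, so they have at most $n+1$ points.
\end{proof}

\begin{corollary}\label{c:expansive}
Let $T$ be an expansive homeomorphism of a compact metric space $X$. The least $m$ for which $(X,T)$ is an at most $m$-to-one factor of a subshift is $\dim X+1$.
\end{corollary}

\begin{proof}
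By a theorem of Ma\~n\'e \cite{Man79}, a compact metric space carrying an expansive homeomorphism is finite-dimensional. Expansiveness also implies that $\Fix(T^p)$ is finite for every $p\ne0$. The result now follows from Theorem~\ref{t:subshift} and Proposition~\ref{p:hurewicz}.
\end{proof}

For example, every hyperbolic automorphism of the two-dimensional torus is an at most three-to-one factor of a subshift. We do not claim that this subshift is of finite type.

\end{document}
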